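\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frk}{\mathfrak k}
\newcommand{\fro}{\mathfrak o}
\newcommand{\frs}{\mathfrak s}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\caF}{\mathcal F}
\newcommand{\caY}{\mathcal Y}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfs}{\mathsf s}
\newcommand{\wY}{\widetilde Y}
\newcommand{\oY}{\overline Y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
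\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Duality between $\GL(n,\R)$ and the Yangian of $\mathfrak{so}(2N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an exact functor from Harish-Chandra modules for $\GL(n,\R)$ to finite-dimensional modules for the Yangian of $\mathfrak{so}(2N)$. It turns parabolic induction into tensor product and sends every irreducible module to an irreducible module or zero. For a fixed generalized infinitesimal character and large $N$, it is an equivalence onto a Serre subcategory. The Ciubotaru--Trapa functors $F_{n,k}$ are weight spaces of this functor, and we extend their irreducibility theorem from $k=n$ to all $k$.
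\end{abstract}
\maketitle

\section{Introduction}

This paper constructs an exact functor $\caF$ from the category $\HC_n$ of finite length Harish-Chandra modules for $\GL(n,\R)$ to finite-dimensional modules for the Yangian $Y=Y(\mathfrak{so}(2N))$. We determine the image of every irreducible module and show that $\caF$ induces an equivalence of categories. This extends the duality of Ciubotaru and Trapa \cite{CT} between $\GL(n,\R)$ and the degenerate affine Hecke algebra, and removes both hypotheses of their main theorem.

Write $K=O(n)$, $\frg=\mathfrak{gl}(n,\C)$ and $V=\C^n$, and let $\sgn$ be the sign of the determinant. The degenerate affine Hecke algebra $\bbH_k$ of $\mathfrak{gl}(k)$ acts on
\[
F_{n,k}(X)=(X\otimes\sgn\otimes V^{\otimes k})^K,\qquad X\in\HC_n .
\]
By \cite[Theorem 1.1]{CT}, if $X$ is irreducible then $F_{n,k}(X)$ is irreducible or zero, provided that $k=n$ and that $X$ has level at least $n$. As long as only $\bbH_k$ acts, some condition on $X$ is unavoidable. For instance, $\bbH_4$ acts on $F_{4,4}(\sgn)=(V^{\otimes4})^{O(4)}$ through the group algebra of the symmetric group, and this module is reducible. Our remedy is to take all $k$ at once and to enlarge the algebra. Fix $N\ge4$ and put
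\[
\caF(X)=\bigl(X\otimes\sgn\otimes{\textstyle\bigwedge}(V\otimes\C^N)\bigr)^K
=\bigoplus_k\bigl(F_{n,k}(X)\otimes(\C^N)^{\otimes k}\bigr)^{\mathfrak S_k}.
\]
The $k$th summand is the space that Drinfeld's functor \cite{Dr} attaches to $F_{n,k}(X)$. We shall see that formula \eqref{e:T} makes the whole sum a $Y$-module.

The irreducible objects $\irr(\gamma)$ of $\HC_n$ are indexed by multisets $\gamma$ of pairs $(l_i,x_i)\in\Z_{\ge0}\times\C$, one pair for each relative discrete series in the Langlands data (Section \ref{ss:L}). The \emph{level} of $\gamma$ is $\lev(\gamma)=\sum l_i$, and its \emph{height} is $\hgt(\gamma)=\max l_i$. Irreducible finite-dimensional $Y$-modules are indexed by Drinfeld polynomials $P_0,\dots,P_{N-1}$, where $0$ and $1$ label the spin nodes (Section \ref{ss:Y}). We call
\[
\deg P_0+\deg P_1+2(\deg P_2+\dots+\deg P_{N-1})
\]
the \emph{size} of the module. Let $\caY_n$ be the category of all finite-dimensional $Y$-modules whose composition factors have size $n$. A superscript on $\HC_n$ denotes the full subcategory in which all composition factors satisfy the indicated condition.

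\begin{theorem}\label{t:main}
Let $N\ge4$. The exact functor $\caF$ has the following properties.
\begin{enumerate}
\item[(a)] It takes parabolic induction to tensor product: $\caF(X'\times X'')\simeq\caF(X')\otimes\caF(X'')$.
\item[(b)] If $\hgt(\gamma)>N$, then $\caF(\irr(\gamma))=0$. Otherwise $\caF(\irr(\gamma))$ is irreducible, with Drinfeld polynomials
\begin{equation}\label{e:P}
P_l(u)=\prod_{i\,:\,l_i=l}(u-x_i),\qquad 0\le l\le N-1 .
\end{equation}
\item[(c)] It induces an equivalence of categories
\[
\HC_n^{\hgt\ne N}\big/\,\HC_n^{\hgt>N}\;\xrightarrow{\ \sim\ }\;\caY_n .
\]
In particular, if $\lambda\in\C^n$ and $N>1+\max|\lambda_i-\lambda_j|$, then $\caF$ is an equivalence from the category of all objects of $\HC_n$ with generalized infinitesimal character $\lambda$ onto a full subcategory of $Y$-modules closed under subquotients and extensions.
\end{enumerate}
\end{theorem}

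As $n\ge0$ varies, every irreducible finite-dimensional $Y$-module therefore comes from exactly one irreducible Harish-Chandra module of height less than $N$. The first nonzero summand of $\caF(\irr(\gamma))$ is the one with $k=\lev(\gamma)$. There the Hecke algebra suffices, with no relation between $n$ and $k$. Write $Z(\frg)$ for the center of $\U(\frg)$.

\begin{theorem}\label{t:hecke}
For all $n,k\ge1$, the functor $F_{n,k}$ is an equivalence from $\HC_n^{\lev\ge k}/\,\HC_n^{\lev>k}$ onto a full subcategory of $\bbH_k\otimes Z(\frg)$-modules closed under subquotients. If $\lev(\gamma)=k$, then $F_{n,k}(\irr(\gamma))$ is the irreducible $\bbH_k$-module whose Langlands parameter consists of the segments $[x_i,x_i+l_i-1]$ with $l_i\ge1$.
\end{theorem}

The functor $F_{n,k}$ is modeled on that of Arakawa and Suzuki \cite{AS}. Versions for other classical groups appear in \cite{CT2,Ca}, and functors in the opposite direction in \cite{Od}. Chan and Wong \cite{CW} proved an analogue of the Ciubotaru--Trapa theorem for $\GL(n,\C)$, with unequal ranks, together with compatibility with induction. The accompanying geometry is studied in \cite{BT,DHXZ}. On the Yangian side, the closest work is that of Arakawa \cite{Ar} and of Khoroshkin and Nazarov \cite{KN}. They pass from highest weight modules to modules for $Y(\mathfrak{gl}(N))$ and, in \cite{KN}, for twisted Yangians, which are different algebras from our $Y$. From \cite{KN} we borrow the resolvent shape of \eqref{e:T}, and the idea of proving irreducibility by mapping a Yangian onto an algebra of invariants. A geometric hint that type $D$ should appear is given by Kinser and Rajchgot \cite{KR}, who relate type $D$ quivers to the varieties $\GL(p+q)/\GL(p)\times\GL(q)$. We know of no earlier functor from $\HC_n$ to $Y$-modules.

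The proofs are organized as follows. Section \ref{s:class} recalls the two classifications. In Section \ref{s:ind} we compute the operators \eqref{e:T} on induced modules. This reduces the Yangian relations to the case $n=1$, where they hold because $\caF$ produces spin representations. Invariant theory then shows that these operators generate all natural endomorphisms of $\caF$, viewed as a functor to vector spaces. Theorem \ref{t:main}(b) and Theorem \ref{t:hecke} are proved in Section \ref{s:irr}, without Kazhdan--Lusztig theory. In Section \ref{s:equiv} we find the kernel of the Yangian action, using the known dimensions of Weyl modules for current algebras, and deduce Theorem \ref{t:main}(c).

The duality carries results about tensor products over to real groups. As an illustration, Corollary \ref{c:pair} shows that a product $X_1\times\dots\times X_r$ of irreducible Harish-Chandra modules is irreducible if and only if every $X_i\times X_j$ with $i<j$ is.

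\section{The classifications for $\GL(n,\R)$ and for $Y$}\label{s:class}

\subsection{Langlands parameters}\label{ss:L}
We write $X'\times X''$ for normalized induction from the block upper triangular subgroup. For $x\in\C$ set
\[
\delta[0,x]=\sgn\otimes|\cdot|^x,\qquad \delta[1,x]=|\cdot|^x,\qquad
\delta[l,x]=D_l\otimes|\det|^{x+(l-1)/2}\quad(l\ge2).
\]
The first two are characters of $\GL(1,\R)$. Here $D_l$ is the relative discrete series of $\GL(2,\R)$ that is trivial on positive scalars and has $SO(2)$-weights $\pm l,\pm(l+2),\dots$. For $l\ge2$ the infinitesimal character of $\delta[l,x]$ is $(x,x+l-1)$. In each case, the power of the absolute value is called the \emph{exponent}.

A \emph{parameter} for $\GL(n,\R)$ is a multiset $\gamma$ of pairs $(l_i,x_i)$ with $\#\{i:l_i\le1\}+2\,\#\{i:l_i\ge2\}=n$. Let $\std(\gamma)$ be the product of the $\delta[l_i,x_i]$, arranged so that the real parts of the exponents weakly decrease. We use the Langlands classification in the following form (see \cite[\S2.1]{CT} and \cite[IV.4]{BW}).
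\begin{enumerate}
\item[(L1)] The module $\std(\gamma)$ has a unique irreducible quotient $\irr(\gamma)$, and $\gamma\mapsto\irr(\gamma)$ is a bijection onto the irreducible objects of $\HC_n$. If all exponents are purely imaginary, then $\std(\gamma)$ is irreducible.
\item[(L2)] The parameters with a given infinitesimal character form a finite set. It can be totally ordered so that every composition factor of $\std(\gamma)$ is $\irr(\eta)$ for some $\eta\le\gamma$.
\end{enumerate}
For $n=0$ we take $\HC_0$ to be finite-dimensional vector spaces, and give the empty parameter height $0$.

\subsection{Drinfeld polynomials}\label{ss:Y}
Indices $a,b,c$ run over $\pm1,\dots,\pm N$. The Lie algebra $\fro=\mathfrak{so}(2N)$ is spanned by $J_{ab}=e_{ab}-e_{-b,-a}$. Its Cartan subalgebra $\frh$ has basis $J_{11},\dots,J_{NN}$, with dual basis $\varepsilon_1,\dots,\varepsilon_N$, and we put $\varepsilon_{-a}=-\varepsilon_a$. The simple roots are $\alpha_0=-\varepsilon_1-\varepsilon_2$ and $\alpha_l=\varepsilon_l-\varepsilon_{l+1}$ for $1\le l<N$. The fundamental weights are
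\[
\omega_0=(-\tfrac12,\dots,-\tfrac12),\quad \omega_1=(\tfrac12,-\tfrac12,\dots,-\tfrac12),\quad
\omega_l=(0^l,(-1)^{N-l})\quad(2\le l<N).
\]
We also put $\omega_N=0$. Write $\mathcal W$ for the Weyl group.

The extended Yangian $\wY$ is generated by the coefficients of series $t_{ab}(u)=\delta_{ab}+\sum_{r\ge1}t_{ab}^{(r)}u^{-r}$. The matrix $t(u)$ is subject to $R(u-v)t_1(u)t_2(v)=t_2(v)t_1(u)R(u-v)$, where
\[
R(u)=1-\frac1u\sum_{a,b}e_{ab}\otimes e_{ba}+\frac1{u-N+1}\sum_{a,b}e_{ab}\otimes e_{-a,-b}.
\]
We need the following results of \cite[\S\S2, 3, 5]{AMR}.
\begin{enumerate}
\item[(Y1)] The algebra $\wY$ is a Hopf algebra with $\Delta t_{ab}(u)=\sum_ct_{ac}(u)\otimes t_{cb}(u)$. It has automorphisms $t(u)\mapsto t(u-x)$ for $x\in\C$, and $t(u)\mapsto f(u)t(u)$ for $f\in1+u^{-1}\C[[u^{-1}]]$.
\item[(Y2)] There is a series $y(u)=1+O(u^{-1})$ with central coefficients such that the coefficients $\tau^{(r)}_{ab}$ of $\tau(u)=y(u)^{-1}t(u)$ generate the Yangian $Y\subset\wY$. The coproduct and the shifts are given on $\tau(u)$ by the same formulas as on $t(u)$. The algebra $\U(\fro)$ embeds in $Y$ by $J_{ab}\mapsto\tau^{(1)}_{ab}=\frac12(t^{(1)}_{ab}-t^{(1)}_{-b,-a})$. For the filtration $\deg\tau_{ab}^{(r+1)}=r$ one has $\mathrm{gr}\,Y=\U(\fro[z])$, with $\tau_{ab}^{(r+1)}$ corresponding to $J_{ab}z^r$.
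\item[(Y3)] The spin representations of $\fro$ extend to $\wY$ by $t_{ab}(u)\mapsto\delta_{ab}+J_{ab}u^{-1}$.
\item[(Y4)] An irreducible finite-dimensional $\wY$-module has a nonzero vector $\xi$, unique up to scalar, with $t_{ab}(u)\xi=0$ for $a<b$ and $t_{aa}(u)\xi=h_a(u)\xi$ for scalar series $h_a$. There are unique monic polynomials $P_l$ with
\[
\frac{h_{-1}(u)}{h_2(u)}=\frac{P_0(u+1)}{P_0(u)},\qquad
\frac{h_l(u)}{h_{l+1}(u)}=\frac{P_l(u+1)}{P_l(u)}\quad(1\le l<N).
\]
The vector $\xi$ spans the weight space of weight $\sum(\deg P_l)\omega_l$, and all other weights are lower. The restriction to $Y$ is irreducible. In this way the irreducible finite-dimensional $Y$-modules correspond bijectively to $N$-tuples of monic polynomials.
\end{enumerate}

\section{Images of induced modules}\label{s:ind}

\subsection{Algebras of invariants}
Let $\sigma$ be a finite-dimensional $K$-module, and put $F_\sigma(X)=(X\otimes\sigma)^K$. Let $I$ be the left ideal of $\U(\frg)\otimes\End(\sigma)$ generated by the elements $\kappa\otimes1+1\otimes\sigma(\kappa)$ with $\kappa\in\frk=\mathfrak{so}(n,\C)$. Then
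\[
A_\sigma=\bigl(\U(\frg)\otimes\End(\sigma)\bigr)^K/I^K
\]
is an algebra acting on $F_\sigma(X)$, filtered by degree in $\U(\frg)$. Let $\frs$ be the space of symmetric matrices and $\sfs$ its general element. By the Poincar\'e--Birkhoff--Witt theorem, the symmetrized copy of $S(\frs)\otimes\End(\sigma)$ is a $K$-stable complement to $I$. Using the trace form, we get an algebra isomorphism
\begin{equation}\label{e:gr}
\mathrm{gr}\,A_\sigma=\bigl(\C[\frs]\otimes\End(\sigma)\bigr)^K .
\end{equation}
Symbols are computed by replacing the matrix unit $E_{ij}\in\frg$ with the function $\sfs_{ij}$.

The next lemma goes back to Harish-Chandra, Lepowsky and McCollum \cite{Le,LM}.

\begin{lemma}\label{l:morita}
\begin{enumerate}
\item[(a)] Let $\mathcal D$ be a Serre subcategory of the finite-dimensional $A_\sigma$-modules, and let $\mathcal C\subset\HC_n$ be its preimage under $F_\sigma$. Then $F_\sigma$ induces an equivalence $\mathcal C/\ker F_\sigma\to\mathcal D$. In particular, $F_\sigma$ sends an irreducible module to an irreducible $A_\sigma$-module or zero.
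\item[(b)] An element of $A_\sigma$ which kills $F_\sigma(X)$ for every minimal principal series $X$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The finitely generated projective $(\frg,K)$-module $Q=\U(\frg)\otimes_{\U(\frk)}\sigma^*$ represents $F_\sigma$. Acting on the canonical invariant vector of $Q\otimes\sigma$ identifies $(\U(\frg)\otimes\End(\sigma))/I$ with $Q\otimes\sigma$. Hence $A_\sigma=\End(Q)^{\mathrm{op}}$.

The unit $M\to F_\sigma(Q\otimes_{A_\sigma}M)$ is an isomorphism for free $M$, and so for all $M$ by right exactness. If $M$ is finite-dimensional, then $Q\otimes_{A_\sigma}M$ is finitely generated and is killed by an ideal of finite codimension in $Z(\frg)$. It therefore has finite length. Finally, the counit $Q\otimes_{A_\sigma}F_\sigma(X)\to X$ becomes an isomorphism under $F_\sigma$, so its kernel and cokernel lie in $\ker F_\sigma$.

(b) Write $\frg=\mathfrak n\oplus\mathfrak a\oplus\frk$, with $\mathfrak n$ strictly upper triangular and $\mathfrak a$ diagonal. Let $\phi\in A_\sigma$ be nonzero of degree $d$. Modulo $I+\mathfrak n\U(\frg)\otimes\End(\sigma)$, it is congruent to some $\phi'\in\U(\mathfrak a)\otimes\End(\sigma)$ of degree at most $d$. The degree $d$ part of $\phi'$ is the restriction of the symbol of $\phi$ to diagonal matrices. This is nonzero, since the symbol is $K$-equivariant and real symmetric matrices are $K$-conjugate to diagonal ones.

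Now let $X$ be induced from a character $\epsilon$ of $\{\pm1\}^n$ and $\nu\in\mathfrak a^*$. Evaluation at $1$ identifies $F_\sigma(X)$ with the $\epsilon$-isotypic part of $\sigma$, and $\phi$ acts there by $\phi'(\nu+\rho)$. This is nonzero for some $\epsilon$ and $\nu$.
\end{proof}

\subsection{The functor $\caF$}
Let $e_1,\dots,e_n$ and $b_1,\dots,b_N$ be the standard bases of $V$ and $\C^N$. Put
\[
S_n=\sgn\otimes{\textstyle\bigwedge}(V\otimes\C^N),\qquad A=A_{S_n},\qquad \caF=F_{S_n}.
\]
For $a>0$, let $\psi_{ia}$ be exterior multiplication by $e_i\otimes b_a$, and let $\psi_{i,-a}$ be the corresponding contraction. Then
\[
\psi_{ia}\psi_{jb}+\psi_{jb}\psi_{ia}=\delta_{ij}\delta_{a,-b}.
\]
Let $\sfE$ be the $n\times n$ matrix over $\U(\frg)$ with entries $\sfE_{ij}=E_{ji}+\frac{n-1}2\delta_{ij}$. Expand $(u-\sfE)^{-1}=\sum_{r\ge0}\sfE^ru^{-r-1}$, and define
\begin{equation}\label{e:T}
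T_{ab}(u)=\delta_{ab}+\sum_{i,j=1}^n\bigl((u-\sfE)^{-1}\bigr)_{ij}\otimes\psi_{ia}\psi_{j,-b}.
\end{equation}
The coefficients are $K$-invariant, so they define elements of $A$.

\begin{theorem}\label{t:ind}
The assignment $t_{ab}(u)\mapsto T_{ab}(u)$ defines a surjective homomorphism $\wY\to A$. There is a natural isomorphism of $\wY$-modules $\caF(X'\times X'')\simeq\caF(X')\otimes\caF(X'')$.
\end{theorem}

This contains Theorem \ref{t:main}(a). Under the homomorphism,
\begin{equation}\label{e:J}
J_{ab}\longmapsto\sum_i\psi_{ia}\psi_{i,-b}-\frac n2\delta_{ab}.
\end{equation}
So a vector of degree $k_a$ in $V\otimes b_a$, for $1\le a\le N$, has weight $(k_1-\frac n2,\dots,k_N-\frac n2)$. We call $(k_1,\dots,k_N)$ its \emph{multidegree} and $\sum k_a$ its \emph{degree}. The operator $T_{ab}(u)$ shifts weights by $\varepsilon_a-\varepsilon_b$. Twisting $X$ by $|\det|^x$ replaces $T(u)$ by $T(u-x)$.

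\subsection{Proof of Theorem \ref{t:ind}}
We treat induction first, then the relations, and then surjectivity.

Let $X'\in\HC_{n'}$, $X''\in\HC_{n''}$ and $n=n'+n''$. Realize $X=X'\times X''$ as a space of functions on which $\GL(n,\R)$ acts by right translation. A bar will denote evaluation at $1$, regarded as a map $X\otimes S_n\to X'\otimes X''\otimes S_n$. The wedge product identifies $S_n$ with $S_{n'}\otimes S_{n''}$, and a product of two $\psi$'s from the same block acts on the corresponding factor with no sign. By Frobenius reciprocity, $v\mapsto\bar v$ is a linear isomorphism $\caF(X)\to\caF(X')\otimes\caF(X'')$. Let $\sfE',T'$ and $\sfE'',T''$ be the matrices attached to the two blocks.

\begin{lemma}\label{l:coprod}
For $v\in\caF(X)$ we have $\overline{T_{ab}(u)v}=\sum_cT'_{ac}(u)T''_{cb}(u)\bar v$.
\end{lemma}

\begin{proof}
Fix $b$, and put $w_i=\sum_j((u-\sfE)^{-1})_{ij}\psi_{j,-b}v$. Then
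\begin{equation}\label{e:w}
\sum_j(u-\sfE)_{ij}w_j=\psi_{i,-b}v,\qquad T_{ab}(u)v=\delta_{ab}v+\sum_i\psi_{ia}w_i .
\end{equation}
Let $B'=\{1,\dots,n'\}$ and $B''=\{n'+1,\dots,n\}$. Induction is normalized by the character $|\det g'|^{n''/2}|\det g''|^{-n'/2}$. So for any $w\in X\otimes S_n$,
\[
\overline{\sfE_{ij}w}=
\begin{cases}
(\sfE'_{ij}+n''\delta_{ij})\bar w,& i,j\in B',\\
\sfE''_{ij}\bar w,& i,j\in B'',\\
0,& i\in B'',\ j\in B'.
\end{cases}
\]
For $i\in B''$, the first equation of \eqref{e:w} thus gives $\sum_{j\in B''}(u-\sfE'')_{ij}\bar w_j=\psi_{i,-b}\bar v$. Solving for the $\bar w_j$, we find
\begin{equation}\label{e:second}
\delta_{cb}\bar v+\sum_{j\in B''}\psi_{jc}\bar w_j=T''_{cb}(u)\bar v .
\end{equation}

Now let $i\in B'$ and $j\in B''$, and set $\kappa=E_{ji}-E_{ij}\in\frk$. Since $v$ is invariant, $gw_j=\sum_pg_{pj}w_p$ for $g\in K$. Hence the diagonal action of $\kappa$ takes $w_j$ to $-w_i$. On $S_n$, the element $\kappa$ acts by
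\[
\sum_{c>0}(\psi_{jc}\psi_{i,-c}-\psi_{ic}\psi_{j,-c})=-\sum_c\psi_{i,-c}\psi_{jc}.
\]
We have $\sfE_{ij}=\kappa+E_{ij}$, and evaluation at $1$ kills $E_{ij}X$. Therefore
\[
\overline{\sfE_{ij}w_j}=-\bar w_i+\sum_c\psi_{i,-c}\psi_{jc}\bar w_j .
\]
Insert this in the first equation of \eqref{e:w}. The two terms $\pm n''\bar w_i$ cancel, and \eqref{e:second} gives
\[
\sum_{j\in B'}(u-\sfE')_{ij}\bar w_j=\sum_c\psi_{i,-c}T''_{cb}(u)\bar v\qquad(i\in B').
\]
It follows that $\sum_{i\in B'}\psi_{ia}\bar w_i=\sum_c(T'_{ac}(u)-\delta_{ac})T''_{cb}(u)\bar v$. Adding \eqref{e:second} with $c=a$ proves the lemma.
\end{proof}

\begin{lemma}
The series $T_{ab}(u)$ satisfy the defining relations of $\wY$ in $A$.
\end{lemma}

\begin{proof}
For $n=1$, the spaces $\caF(\delta[0,x])$ and $\caF(\delta[1,x])$ are the even and odd parts of $\bigwedge\C^N$. Formula \eqref{e:J} makes them the two spin representations of $\fro$, and on them
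\begin{equation}\label{e:one}
T_{ab}(u)=\delta_{ab}+\frac{\psi_{1a}\psi_{1,-b}}{u-x}
=\frac{u-x+\frac12}{u-x}\Bigl(\delta_{ab}+\frac{J_{ab}}{u-x+\frac12}\Bigr).
\end{equation}
The relations hold here by (Y1) and (Y3). By Lemma \ref{l:coprod} and (Y1), they hold on $\caF(X)$ for every minimal principal series $X$ of $\GL(n,\R)$. Now apply Lemma \ref{l:morita}(b).
\end{proof}

\begin{lemma}
The coefficients of the $T_{ab}(u)$ generate $A$.
\end{lemma}

\begin{proof}
The coefficient of $u^{-r-1}$ in $T_{ab}(u)$ has degree $r$ symbol
\[
q^r_{ab}=\sum_{i,j}(\sfs^r)_{ij}\,\psi_{ia}\psi_{j,-b}.
\]
It suffices to show that these generate \eqref{e:gr}. The algebra $\End(S_n)$ is the Clifford algebra on the $\psi_{ia}$. Filter it by degree in the $\psi_{ia}$. The associated graded algebra of \eqref{e:gr} is then $(\C[\frs]\otimes\bigwedge(V\otimes\C^{2N}))^K$.

By the first fundamental theorem for $O(n)$, this space is spanned by complete contractions of the $V$-indices. A complete contraction is a product of closed chains $\tr(\sfs^r)$ and of open chains, and the open chains are the leading terms of the $q^r_{ab}$. By induction on the Clifford degree, the $\tr(\sfs^r)$ and the $q^r_{ab}$ generate \eqref{e:gr}. Finally $\tr(\sfs^r)=q^r_{aa}+q^r_{-a,-a}$, because $\sfs^r$ is symmetric.
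\end{proof}

The three lemmas prove Theorem \ref{t:ind}.\qed

\section{Images of irreducible modules}\label{s:irr}

Let $X$ be irreducible. By Theorem \ref{t:ind} and Lemma \ref{l:morita}(a), $\caF(X)$ is zero or irreducible for $\wY$, and hence for $Y$. In this section we identify it, and then turn to $F_{n,k}$.

\subsection{Proof of Theorem \ref{t:main}(b)}
Put $L(l,x)=\caF(\delta[l,x])$, and set
\begin{equation}\label{e:d}
d_0=d_1=2^{N-1},\qquad d_l=\sum_{j\ge0}\binom{2N}{N-l-2j}\quad(l\ge2).
\end{equation}

\begin{lemma}\label{l:fund}
The module $L(l,x)$ has dimension $d_l$. It is zero for $l>N$, and it is the trivial $Y$-module for $l=N$. For $l<N$ it is irreducible, with $P_l(u)=u-x$ and all other Drinfeld polynomials equal to $1$. For $l\le N$ the least degree occurring in it is $l$.
\end{lemma}

\begin{proof}
For $l=0,1$ this is read off from \eqref{e:one}, the highest vectors being $1$ and $b_1$.

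Let $l\ge2$. The $O(2)$-type with weights $\pm j$ contributes to $L(l,x)$ a copy of the $SO(2)$-weight $-j$ subspace of $\bigwedge(\C^2\otimes\C^N)$. That subspace has dimension $\sum_p\binom N{p+j}\binom Np=\binom{2N}{N-j}$, and it lies in degrees at least $j$. This gives the dimension.

Suppose $l\le N$. The least degree is then $l$, and the degree $l$ part is $\bigwedge^l\C^N$ as a $\GL(N)$-module. Let $\xi$ span its subspace of multidegree $(1^l,0^{N-l})$, which has weight $\omega_l$. For $a<b$, the operator $T_{ab}(u)$ either lowers the degree or raises the $\GL(N)$-weight, so it kills $\xi$. Thus $\xi$ is the vector of (Y4). By its weight, all Drinfeld polynomials other than $P_l$ are $1$. This settles the case $l=N$.

It remains to find $h_l/h_{l+1}$ for $l<N$. Since $\psi_{j,-l-1}\xi=0$, we have $h_{l+1}=1$. Choose an $\mathfrak{sl}(2)$-triple $E_+,H,E_-$ with $H\in\frk$. Let $w\in\delta[l,x]$ and $f\in V$ have $H$-weights $l$ and $-1$. Then $\xi$ is a multiple of the $K$-average of $w\otimes(f\otimes b_1)\wedge\dots\wedge(f\otimes b_l)$. On this multidegree, $\psi_{il}\psi_{j,-l}$ acts as the matrix unit $e_{ij}$ in the $l$th copy of $V$. Let $Z\in\frg$ be the identity matrix. On $\delta[l,x]\otimes V$ we have
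\[
\sum_{i,j}\sfE_{ij}\otimes e_{ij}=\tfrac12Z\otimes Z+\tfrac12H\otimes H+E_+\otimes E_-+E_-\otimes E_++\tfrac12 .
\]
As $E_-w=0$ and $E_-f=0$, this acts on $w\otimes f$ by $(x+\frac{l-1}2)-\frac l2+\frac12=x$. So $h_l(u)=1+(u-x)^{-1}$ and $P_l(u)=u-x$.
\end{proof}

By Theorem \ref{t:ind}, $\caF(\std(\gamma))=\bigotimes_iL(l_i,x_i)$. If $\hgt(\gamma)>N$ this vanishes, and hence so does $\caF(\irr(\gamma))$.

Suppose $\hgt(\gamma)\le N$. The tensor product of the highest vectors spans the top weight space of $\caF(\std(\gamma))$. By the coproduct formula, its series $h_a(u)$ are the products of those of the factors. So some composition factor $\irr(\gamma^\sharp)$ of $\std(\gamma)$ has nonzero image with Drinfeld polynomials \eqref{e:P}. By the previous paragraph, $\hgt(\gamma^\sharp)\le N$.

Thus $\gamma\mapsto\gamma^\sharp$ maps the finite set of parameters of height at most $N$ with a given infinitesimal character to itself. We claim it is injective. The polynomials \eqref{e:P} determine the pairs in $\gamma$ with $l_i<N$. The infinitesimal character then determines the multiset union of the sets $\{x_i,x_i+N-1\}$ over $l_i=N$. From this union the remaining $x_i$ are recovered one at a time, starting from an element of least real part. This proves the claim. Since $\gamma^\sharp\le\gamma$ by (L2), the map is the identity.\qed

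\begin{example}
\begin{enumerate}
\item A minimal principal series goes to a tensor product of $n$ spin modules. The signs of the inducing character choose between the two spin nodes.
\item For $2\le l<N$, the parameter $\{(l,x),(l,x+1),\dots,(l,x+m-1)\}$ gives a twist of a Speh representation of $\GL(2m,\R)$. Its image is the Kirillov--Reshetikhin module of highest weight $m\omega_l$.
\end{enumerate}
\end{example}

\subsection{Proof of Theorem \ref{t:hecke}}
For $j\le N$, the space $F_{n,j}(X)$ is the part of $\caF(X)$ of multidegree $(1^j,0^{N-j})$. Given $\gamma$, take $N\ge\max(4,\lev(\gamma))$. By Lemma \ref{l:fund}, all degrees in $\caF(\std(\gamma))$ are at least $\lev(\gamma)$. The top weight vector has exactly this degree, and it survives in $\caF(\irr(\gamma))$. A nonzero polynomial $\GL(N)$-module of degree $j\le N$ has a nonzero $(1^j,0^{N-j})$ weight space. Hence
\begin{equation}\label{e:lev}
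\lev(\gamma)=\min\{j:F_{n,j}(\irr(\gamma))\ne0\}.
\end{equation}

Take $\sigma=\sgn\otimes\bigoplus_{j\le k}V^{\otimes j}$, and let $p\in A_\sigma$ be the projection on the summand $j=k$. Put $B=A_\sigma/A_\sigma(1-p)A_\sigma$. By \eqref{e:lev} and Lemma \ref{l:morita}(a), $F_{n,k}$ is an equivalence from $\HC_n^{\lev\ge k}/\,\HC_n^{\lev>k}$ to the finite-dimensional $B$-modules.

The Hecke action of \cite{AS,CT} comes from a homomorphism $\bbH_k\to pA_\sigma p$. The simple reflections act by minus the flips of adjacent copies of $V$. The polynomial generator $\epsilon_m$ acts by $\sum\sfE_{ij}\otimes e_{ij}$, with $e_{ij}$ in the $m$th copy, plus a sum of flips. So the symbol of $\epsilon_m$ is $\sfs$ acting in the $m$th copy. The first assertion of the theorem will follow once we show that $\bbH_k\otimes Z(\frg)\to B$ is onto.

By the first fundamental theorem, $\mathrm{gr}(pA_\sigma p)$ is spanned by Brauer diagrams whose strands carry powers of $\sfs$, multiplied by polynomials in the $\tr(\sfs^r)$. The traces are symbols of elements of $Z(\frg)$. A diagram with only through strands is, up to sign, the symbol of some $w\epsilon_1^{r_1}\cdots\epsilon_k^{r_k}$ with $w\in\mathfrak S_k$. Any other diagram is a product of two homogeneous invariants passing through $V^{\otimes(k-2)}$, so it is the symbol of an element of $pA_\sigma(1-p)A_\sigma p$. Surjectivity follows by induction on the degree.

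Now let $\lev(\gamma)=k$. Since $Z(\frg)$ acts on $\irr(\gamma)$ by scalars, $F_{n,k}(\irr(\gamma))$ is a nonzero irreducible $\bbH_k$-module. It is a quotient of $F_{n,k}(\std(\gamma))$. By \cite[Theorem 3.5, Remark 3.6]{CT}, the latter is the standard module induced from the Steinberg modules of the segments $[x_i,x_i+l_i-1]$ with $l_i\ge1$. That module has a unique irreducible quotient, which is the one in the statement.\qed

\begin{remark}
The $\bbH_k$-action forgets the pairs $(0,x_i)$, and the action of $Z(\frg)$ recovers them. When $k=n$, each multisegment has exactly one preimage whose infinitesimal character equals its central character: take for these $x_i$ the interior points of the segments. With this normalization, Theorem \ref{t:hecke} gives the bijection of \cite[Theorem 1.1]{CT}.
\end{remark}

\section{The image of the category}\label{s:equiv}

For a finite set $\Pi\subset\frh^*$, let $Y_\Pi$ be the quotient of $Y$ by the two-sided ideal generated by the elements of $S(\frh)$ that vanish on $\Pi$. Its modules are the $Y$-modules that are sums of weight spaces with weights in $\Pi$. The projections on the weight spaces are given by idempotents $1_\mu\in Y_\Pi$, $\mu\in\Pi$, of filtration degree $0$. By \eqref{e:J}, the set of weights of $S_n$ is
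\[
\Pi_n=\{-\tfrac n2,-\tfrac n2+1,\dots,\tfrac n2\}^N ,
\]
and the map $Y\to A$ factors through $Y_{\Pi_n}$. The main step toward Theorem \ref{t:main}(c) is that there are no further relations.

\begin{theorem}\label{t:inj}
The homomorphism $Y_{\Pi_n}\to A$ is injective.
\end{theorem}

\subsection{Weyl modules}
Let $\mu=\omega_{l_1}+\dots+\omega_{l_m}$, with $0\le l_i<N$, be a dominant weight. The global Weyl module $W(\mu)$ is the universal $\fro$-integrable $\fro[z]$-module generated by a vector $w_\mu$ of weight $\mu$ that is killed by $J_{ab}z^r$ for $a<b$. It is a graded right module over the connected graded algebra $\mathbf A_\mu=\U(\frh[z])/\mathrm{Ann}(w_\mu)$. We use two known facts.
\begin{enumerate}
\item[(W1)] The assignment $hz^r\mapsto\sum_i\omega_{l_i}(h)x_i^r$ embeds $\mathbf A_\mu$ in $\C[x_1,\dots,x_m]$ \cite{CP,CFK}.
\item[(W2)] The graded local Weyl module $W(\mu)\otimes_{\mathbf A_\mu}\C$ has dimension $d=d_{l_1}\cdots d_{l_m}$, with $d_l$ as in \eqref{e:d}.
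\end{enumerate}
In (W2), the dimension is multiplicative in $\mu$ by \cite{FL2}, since $\fro$ is simply laced. The local Weyl module for $\omega_l$ is a spin module if $l\le1$, and is $\bigoplus_{j\ge0}\bigwedge^{N-l-2j}\C^{2N}$ otherwise \cite{FL1,FL2}. By the graded Nakayama lemma, $W(\mu)$ is generated over $\mathbf A_\mu$ by $d$ homogeneous elements.

\subsection{Proof of Theorem \ref{t:inj}}
We remove one Weyl orbit at a time, in the manner of the cell filtrations of \cite{BN}. Call a finite set $\Pi$ of integral weights \emph{saturated} if it is $\mathcal W$-stable and contains, with each dominant weight, all lower dominant weights. The set $\Pi_n$ is saturated, being the set of weights of a finite-dimensional $\fro$-module. We prove the following by induction on $|\Pi|$; the case $\Pi=\Pi_n$ gives the theorem.
\begin{quote}
If $\Pi\subset\Pi_n$ is saturated and $\phi\in Y_\Pi$ kills every $\caF(X)$, $X\in\HC_n$, whose weights lie in $\Pi$, then $\phi=0$.
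\end{quote}
The induction starts with $Y_\emptyset=0$. Otherwise choose a maximal weight $\mu$ of $\Pi$. It is dominant, and $\Pi'=\Pi\setminus\mathcal W\mu$ is saturated. Write $\mu=\omega_{l_1}+\dots+\omega_{l_m}$, let $d$ be as in (W2), and put $R=1_\mu Y_\Pi1_\mu$.

\smallskip
\emph{Step 1: an expression for $\phi$.}
Under left multiplication, $Y_\Pi/Y_\Pi1_\mu Y_\Pi$ is an $\fro$-module with finitely many weights, so its set of weights is $\mathcal W$-stable. That set omits $\mu$, and so lies in $\Pi'$. Therefore this quotient is $Y_{\Pi'}$, and by induction $\phi\in Y_\Pi1_\mu Y_\Pi$.

Define a quotient $U_\Pi$ of $\U(\fro[z])$ in the same way as $Y_\Pi$. By (Y2), $\mathrm{gr}\,Y_\Pi$ is a quotient of $U_\Pi$. Since $\mu$ is maximal, $U_\Pi1_\mu$ is a quotient of $W(\mu)$, compatibly with the right action of $\frh[z]$. We obtain a surjection $\mathbf A_\mu\to\mathrm{gr}\,R$, and $\mathrm{gr}(Y_\Pi1_\mu)$ is generated over $\mathrm{gr}\,R$ by $d$ homogeneous elements. The anti-involution $J_{ab}z^r\mapsto J_{ba}z^r$ of $U_\Pi$ gives the same statement for $\mathrm{gr}(1_\mu Y_\Pi)$. Lifting generators, we can write
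\[
Y_\Pi1_\mu=\sum_{p=1}^d\beta_pR,\qquad 1_\mu Y_\Pi=\sum_{q=1}^dR\beta'_q,\qquad
\phi=\sum_{p,q}\beta_p\,r_{pq}\,\beta'_q\quad(r_{pq}\in R).
\]

\smallskip
\emph{Step 2: a family of modules killed by $\phi$.}
For $x\in\C^m$ let
\[
M(x)=L(l_1,x_1)\otimes\dots\otimes L(l_m,x_m).
\]
By Lemma \ref{l:fund}, it has dimension $d$, its $\mu$-weight space is a line $\C\xi$, and its other weights are lower. Since $\Pi$ is saturated, all its weights lie in $\Pi$. By (L1) and Theorem \ref{t:main}(a),(b), it is irreducible for a Zariski dense set of $x$.

The product $\delta[l_1,x_1]\times\dots\times\delta[l_m,x_m]$ is a module for $\GL(n',\R)$ with $n'=-2\mu(J_{NN})$. As $\mu\in\Pi_n$, the number $(n-n')/2$ is a nonnegative integer. Append that many factors $\delta[N,0]$ to get $X\in\HC_n$. Since $L(N,0)$ is the trivial $Y$-module, $\caF(X)\simeq M(x)$ as $Y$-modules. So $\phi$ kills $M(x)$.

\smallskip
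\emph{Step 3: the family separates $R$.}
The module $L(l,x)$ is the shift of $L(l,0)$ by $x$, so the $M(x)$ share one underlying vector space. By (Y2), $\tau_{ab}^{(r+1)}$ acts on it by a polynomial in $x$ of degree at most $r$. The degree $r$ part is $\sum_ix_i^rJ_{ab}^{[i]}$, where $[i]$ indicates the action in the $i$th factor.

The action of $R$ on $\C\xi$ is therefore a filtered homomorphism $\chi:R\to\C[x_1,\dots,x_m]$. The composite of $\mathrm{gr}\,\chi$ with the surjection $\mathbf A_\mu\to\mathrm{gr}\,R$ is the embedding (W1). Hence $\mathrm{gr}\,\chi$ is injective, and so is $\chi$.

\smallskip
\emph{Step 4: conclusion.}
Suppose $M(x)$ is irreducible. The $d$ vectors $\beta_p\xi$ span $Y_\Pi\xi=M(x)$, so they form a basis. The $d$ maps $\beta'_q:M(x)\to\C\xi$ have no common kernel, because $1_\mu Y_\Pi v=0$ forces $v=0$. So they form a basis of $M(x)^*$. In these two bases, $\phi$ has matrix $(\chi(r_{pq})(x))$. By Step 2, each polynomial $\chi(r_{pq})$ vanishes on a Zariski dense set. By Step 3, $r_{pq}=0$, and hence $\phi=0$.\qed

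\subsection{Proof of Theorem \ref{t:main}(c)}
Let $\oY\simeq Y_{\Pi_n}$ be the image of $Y$ in $A$. We must compare the modules of $\oY$ with those of $A$. Let $e\in\oY$ be the projection on the eigenspace $J_{NN}=-\frac n2$. Call a finite-dimensional module for $A$ or $\oY$ \emph{full} if $e$ kills none of its composition factors.

\begin{lemma}\label{l:ideal}
We have $AeA=\oY e\oY$.
\end{lemma}

\begin{proof}
The idempotent $e$ projects on degree $0$ in $V\otimes b_N$. So $\psi_{j,-N}e=0$, and $T_{NN}(u)e=e$. This says that $y(u)^{-1}e=\tau_{NN}(u)e$.

Let $C\subset A$ be the central subalgebra generated by the coefficients of $y(u)^{-1}$. The elements $\zeta\in C$ with $\zeta e\in\oY e$ form a subalgebra containing these generators. Hence $Ce\subset\oY e$. By Theorem \ref{t:ind} and (Y2) we have $A=C\oY$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:full}
Restriction is an equivalence from full $A$-modules to full $\oY$-modules.
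\end{lemma}

\begin{proof}
Let $\mathcal I$ be the common ideal of Lemma \ref{l:ideal}. A finite-dimensional module $M$ for either algebra is full if and only if some $\iota\in\mathcal I$ acts on it as the identity. Indeed, every simple module for the image of the algebra in $\End(M)$ is a composition factor of $M$. So $M$ is full exactly when the image of $\mathcal I$ lies in no maximal ideal of that image.

In particular, restriction preserves fullness. Let $M$ and $M'$ be full $A$-modules, and choose $\iota$ for $M\oplus M'$. Each $\phi\in A$ acts on both as $\phi\iota\in\oY$ does. Hence every $\oY$-linear map $M\to M'$ is $A$-linear.

Finally, let $M$ be a full $\oY$-module, choose $\iota$, and let $\phi\in A$ act as $\phi\iota$. This extends the action of $\oY$. To check that it is multiplicative, consider
\[
\theta=(\phi\iota)(\phi'\iota)-\phi\phi'\iota=\phi(\iota-1)\phi'\iota\in\mathcal I .
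\]
It acts on $M$ as $\iota\theta=(\iota\phi)(\iota-1)(\phi'\iota)$ does. All three factors lie in $\oY$, and the middle one acts by zero.
\end{proof}

We now identify the two categories in Lemma \ref{l:full}. Every simple root is nonpositive on $J_{NN}$. So by (Y4), on an irreducible $Y$-module of size $n'$, the eigenvalues of $J_{NN}$ lie in $-\frac{n'}2+\Z_{\ge0}$ and include $-\frac{n'}2$. By $\mathcal W$-invariance, its weights lie in $\Pi_{n'}$. Since $\frh$ acts semisimply on finite-dimensional $Y$-modules, the objects of $\caY_n$ are exactly the full $Y_{\Pi_n}$-modules. By Theorem \ref{t:inj}, these are the full $\oY$-modules.

On the other side, suppose $\hgt(\gamma)\le N$. By Theorem \ref{t:main}(b), $\caF(\irr(\gamma))$ has size $n-2\,\#\{i:l_i=N\}$. So $e$ kills it exactly when $\hgt(\gamma)=N$. Hence $\caF(X)$ is a full $A$-module if and only if $X\in\HC_n^{\hgt\ne N}$, and the kernel of $\caF$ is $\HC_n^{\hgt>N}$. Lemmas \ref{l:morita}(a) and \ref{l:full} now give the equivalence.

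For the last assertion, note that $\HC_n$ is the direct sum of its subcategories with fixed generalized infinitesimal character. If $N>1+\max|\lambda_i-\lambda_j|$, then every parameter with infinitesimal character $\lambda$ has height less than $N$. The summand for $\lambda$ is therefore unchanged in the quotient, and it is carried to a direct summand of $\caY_n$. Since $\caY_n$ is closed under subquotients and extensions of $Y$-modules, so is this summand.\qed

\subsection{An application to parabolic induction}

\begin{corollary}\label{c:pair}
Let $X_i\in\HC_{n_i}$, $1\le i\le r$, be irreducible. Then $X_1\times\dots\times X_r$ is irreducible if and only if $X_i\times X_j$ is irreducible for all $i<j$.
\end{corollary}

\begin{proof}
Take $N\ge4$ larger than the height of every composition factor of these products. By Theorem \ref{t:main}(a),(b), each product is irreducible exactly when the corresponding tensor product of the $\caF(X_i)$ is.

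Hernandez \cite{He} proved that a tensor product of irreducible finite-dimensional modules for a quantum loop algebra, with $q$ not a root of unity, is irreducible if and only if all pairwise tensor products are. This transfers to $Y$ as follows. The Hopf algebra $Y$ is Drinfeld's Yangian $Y_\hbar(\fro)$ \cite{We}, where $\hbar\ne0$ may be rescaled at will, together with the roots of the Drinfeld polynomials. Choose $\hbar$ generic. Then the group $\Lambda\subset\C$ generated by $\hbar/2$ and the roots attached to the $\caF(X_i)$ meets $\Z$ only in $0$.

By \cite{GT}, the modules whose composition factors have roots in $\Lambda$ form a category closed under tensor products. It is equivalent to the corresponding category for the quantum loop algebra at $q=e^{\pi i\hbar}$, compatibly with $q$-characters. So the two Grothendieck rings are isomorphic by a map which matches the classes of irreducible modules, and the criterion carries over.
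\end{proof}

\end{document}
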